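\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\disl}{disl}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\vote}{vote}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sort}{\textup{\texttt{Sort}}\xspace}
\newcommand{\Locate}{\textup{\texttt{Locate}}\xspace}
\newcommand{\Repair}{\textup{\texttt{Repair}}\xspace}

\title{A Simple Proof of Optimal Sorting\\ with Persistent Random Comparison Faults}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ elements must be sorted, that each pair is independently reported in the wrong order with probability at most $p$, and that asking again never changes an answer. Geissmann, Leucci, Liu, and Penna gave an $O(n\log n)$-time algorithm whose output has, with high probability, maximum dislocation $O(\log n)$ and total dislocation $O(n)$. Their theorem requires $p<\frac14$ when all pairs have the same error probability, and $p<\frac1{11}$ when $p$ is only an upper bound.

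We give a short, self-contained proof of this theorem that works for every constant $p<\frac12$, also when $p$ is only an upper bound. This answers a question left open by those authors. The main ingredient is a new procedure for re-sorting an almost sorted sequence. A deterministic lemma blames each long inversion in its output on a nearby interval with atypical errors, and both dislocation bounds follow by counting such intervals.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about sorting with \emph{persistent} random comparison faults. Each pair of elements is reported in the wrong order with probability at most $p<\frac12$, independently of the other pairs, and its answer is fixed once and for all. The exact order cannot be recovered reliably, so an output is judged by the \emph{dislocations} of its elements, that is, by how far their positions are from their ranks. Both the largest dislocation and the sum of the dislocations are of interest.

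When a repeated comparison gives a fresh answer, Feige et al.~\cite{FRPU94} sort exactly, with high probability, using $O(n\log n)$ comparisons. For persistent faults, Braverman and Mossel~\cite{BM08} obtained maximum dislocation $O(\log n)$ and total dislocation $O(n)$ for every $p<\frac12$, in polynomial time with an exponent that grows as $p$ approaches $\frac12$. Faster algorithms for small $p$ followed~\cite{KPSW11,GLLP17,GLLP20,GLLP19}.

The strongest of these results, and the work closest to ours, is due to Geissmann, Leucci, Liu, and Penna~\cite{GLLP25}. Their main theorem assumes that all error probabilities lie in $[q,p]$ with $p<\frac{9q+1}{8q+11}$. It states that their algorithm \texttt{RiffleSort} attains both dislocation bounds in $O(n\log n)$ worst-case time, with probability $1-O(n^{-3/2}\log n)$. They also show that the three bounds are asymptotically tight, and they leave open whether this running time is possible for all $p<\frac12$.

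Most of their proof concerns \texttt{BasketSort}, a subroutine that re-sorts an almost sorted sequence by counting wins within shrinking windows. The contents of a window depend on the very errors that the count must overcome. Moreover, once the windows are shorter than $\log n$, some counts do fail, and the damage has to be followed element by element. This subroutine is also the source of the restriction on $p$. Two questions arise.

\begin{description}
\item[Question 1:] Do the optimal bounds have a short proof?
\item[Question 2:] Do they hold for every constant $p<\frac12$?
\end{description}

\subsection{Our contributions}

We answer both questions positively with one argument. Theorem~\ref{thm:main} gives the same bounds as the main theorem of~\cite{GLLP25}, in the same model, for all $0\le q\le p<\frac12$ and with failure probability $O(n^{-3}\log n)$. See Table~\ref{tab:results}. The only outside result that we use is Hoeffding's inequality.

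\begin{table}[t]
\centering
\caption{Algorithms that achieve maximum dislocation $O(\log n)$ with high probability (w.h.p.).}\label{tab:results}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Time} & \textbf{Total dislocation} & \textbf{Error probability} & \textbf{Reference}\\ \hline
$n^{O((1-2p)^{-4})}$ & $O(n)$ w.h.p. & $p<1/2$ & \cite{BM08}\\
$O(n^2)$ & $O(n\log n)$ w.h.p. & $p\le 1/20$ & \cite{KPSW11}\\
$n^{3/2}\log^{O(1)}n$ & $O(n)$ expected & $p<1/16$ & \cite{GLLP20}\\
$O(n\log n)$ & $O(n)$ w.h.p. & $p<1/16$ & \cite{GLLP19}\\
$O(n\log n)$ & $O(n)$ w.h.p. & $q\le p<(9q+1)/(8q+11)$ & \cite{GLLP25}\\ \hline\hline
$O(n\log n)$ & $O(n)$ w.h.p. & $p<1/2$ & \textbf{this work}\\ \hline
\end{tabular}
\end{table}

We keep the outline of \texttt{RiffleSort}: sort a random half, insert the other half by noisy binary search, and re-sort. The main simplification is in the last step, where a procedure called \Repair replaces \texttt{BasketSort}. It rests on two ideas.

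First, we re-sort a block of $\Theta(u)$ elements by a method that works whenever the errors inside a \emph{fixed interval of the true order} are typical. The method begins with a brute-force step that fails with probability only $e^{-\Omega(u^2)}$. This pays for a union bound over everything that earlier rounds could have placed in the block, so the dependence between rounds never has to be analyzed.

Second, we stagger the blocks of successive rounds, so that an invariant is needed only at their endpoints. A violated invariant is traced back to an atypical interval in a few lines. Three lemmas, together with a bound on the running time, then take the place of the nineteen lemmas on \texttt{BasketSort}, and they give the maximum and the total dislocation at once.

The brute-force step puts a very large constant, depending on $p$, into the running time, so the algorithm is not meant to be practical. We do not revisit the lower bounds or the derandomization of~\cite{GLLP25}, which are separate theorems.

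\subsection{Other related work}

Several of our ingredients are borrowed. Besides the outline above, we take from~\cite{GLLP19,GLLP25} the use of neighboring elements in place of repeated comparisons, the use of interleaved groups in the search, and the splitting of a sum into independent families to obtain concentration. The backtracking walk in the search is due to Feige et al.~\cite{FRPU94}. Geometrically shrinking windows appear in~\cite{KPSW11,GLLP17}.

The union bound showing that an order far from the truth cannot fit the observations best follows Braverman and Mossel~\cite{BM08}. Ordering a tournament by wins was analyzed by Coppersmith, Fleischer, and Rudra~\cite{CFR06}. The pattern of first finding a coarse solution and then correcting single elements is familiar from the feedback arc set problem on tournaments~\cite{KS07}. To our knowledge, the block procedure and the endpoint invariant of Section~\ref{sec:repair} are new. For noisy sorting as a statistical estimation problem, see~\cite{MWR18,GCV24}.

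\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:sort} derives the main theorem from the guarantees of two subroutines, \Locate and \Repair. These guarantees are proved in Sections~\ref{sec:search} and~\ref{sec:repair}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic notation.}
For a sequence $S$ and any element $x$, let $\rank(x,S)=1+|\{y\in S: y<x\}|$. An element $x\in S$ has position $\pos(x,S)\in\{1,\dots,|S|\}$ and dislocation $|\pos(x,S)-\rank(x,S)|$. The \emph{maximum dislocation} $\disl(S)$ and the \emph{total dislocation} are the maximum and the sum of the dislocations. We write $(a,b]$ for $\{a+1,\dots,b\}$.

An \emph{inversion} of $S$ is a pair $x<y$ in which $y$ precedes $x$. Its \emph{length} is $\rank(y,S)-\rank(x,S)$. The difference $\pos(x,S)-\rank(x,S)$ is the number of larger elements before $x$ minus the number of smaller elements after $x$. Hence $\disl(S)$ is at most the greatest length of an inversion, and the total dislocation is at most twice the number of inversions.

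\paragraph{Error model.}
We use the model of~\cite{GLLP25}. Each pair $\{x,y\}$ is \emph{faulty} with some probability $p_{\{x,y\}}\le p$, independently of all other pairs. A comparison takes constant time, and it reports the wrong order exactly when the pair is faulty. We write $x<y$ for the true order and $x\prec y$ for the reported one. The input order may be chosen by an adversary who knows all the faults.

Throughout, $p<\frac12$ is a constant, $\gamma=\frac12-p$, and all hidden constants depend only on $p$. The size $n\ge2$ of the original input is known to all subroutines. Sorting by a computed integer key involves no noisy comparisons. All ties are broken by a fixed rule that looks only at current positions.

\paragraph{Hoeffding's inequality~\cite{Hoe63}.}
Let $X$ be a sum of $N$ independent $\{0,1\}$-valued variables, or the number of marked items among $N$ items drawn uniformly without replacement. For $t\ge0$, each of $\Pr(X\ge \E X+t)$ and $\Pr(X\le \E X-t)$ is at most $e^{-2t^2/N}$. In particular, for any $k$ fixed pairs,
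\begin{equation}\label{eq:majority}
\Pr(\text{at least half of the $k$ pairs are faulty})\le e^{-2\gamma^2k}.
\end{equation}

\section{Our Sorting Algorithm}\label{sec:sort}

The algorithm uses two deterministic subroutines. The first estimates the rank of a new element in an almost sorted sequence.

\begin{theorem}\label{thm:locate}
There is a constant $\alpha$ with the following property. Fix a sequence $A$ of at most $n$ elements, an element $x\notin A$, and an integer $d\ge\alpha\ln n$. Then $\Locate(A,x,d)$ takes $O(\log n)$ worst-case time and makes only comparisons that involve $x$. If $\disl(A)\le d$, its output is within $7d$ of $\rank(x,A)$ with probability at least $1-3n^{-4}$.
\end{theorem}

The second reduces the dislocation to a level that does not depend on its initial value.

\begin{theorem}\label{thm:repair}
There is a constant $\beta$ with the following property. Fix a set of $m\le n$ elements and an integer $D\ge1$. For every ordering $S$ of this set, $\Repair(S,D)$ returns a permutation of $S$ in $O(mD+D^2)$ worst-case time. With probability $1-O(n^{-3})$, simultaneously for all orderings $S$ with $\disl(S)\le D$, the output has maximum dislocation at most $\beta\ln n$ and total dislocation at most $\beta n$.
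\end{theorem}

\subsection{Algorithm description}

Let $d=\lceil\max\{\alpha,\beta,1\}\ln n\rceil$. We shuffle the input uniformly at random, once, and pass it to the recursive Algorithm~\ref{alg:sort}. The shuffled sequence is independent of the faults, whatever the input order was.\footnote{If only random bits are available, sort the input by independent random keys of $\lceil5\log_2 n\rceil$ bits. This takes $O(n\log n)$ worst-case time. With probability at least $1-n^{-3}$ the keys are distinct, and in that case the resulting order is uniform.} The values of $n$ and $d$ stay the same in all recursive calls.

\begin{algorithm}[ht]
\caption{$\Sort(S)$}\label{alg:sort}
\lIf{$|S|\le d$}{\Return $S$}
$A\gets\Sort(\text{the first $\lceil |S|/2\rceil$ elements of $S$})$\;
\lForEach{$x\in A$}{$\tau(x)\gets\pos(x,A)$}
\lForEach{$x\in S\setminus A$}{$\tau(x)\gets\Locate(A,x,d)$}
$\widetilde S\gets$ the elements of $S$ in non-decreasing order of $\tau$\;
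\Return $\Repair(\widetilde S,60d)$\;
\end{algorithm}

\subsection{Algorithm analysis}

\begin{lemma}\label{lem:sort-time}
The algorithm takes $O(n\log n)$ time in the worst case.
\end{lemma}
\begin{proof}
Apart from its recursive call, a call on $m>d$ elements takes $O(m\log n+md+d^2)=O(m\log n)$ time. The sizes $m=\lceil n/2^i\rceil$ of the calls add up to $O(n)$.
\end{proof}

\begin{lemma}\label{lem:sort-disl}
With probability $1-O(n^{-3}\log n)$, the output has maximum dislocation at most $d$ and total dislocation $O(n)$.
\end{lemma}
\begin{proof}
We may assume $n>d$, since otherwise $n$ is bounded by a constant. For each call with $|S|>d$, we rule out three events.
\begin{enumerate}
\item[(a)] \emph{Some $60d$ elements that are consecutive in the true order of $S$ include at most $15d$ elements of $A$.} Given the set of elements of $S$, those of $A$ form a uniformly random subset of size $\lceil|S|/2\rceil$. For each run of $60d$ elements the count is hypergeometric with mean at least $30d$. So the event has probability at most $ne^{-2(15d)^2/(60d)}\le n^{-6}$.
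\item[(b)] \emph{We have $\disl(A)\le d$, but $|\tau(x)-\rank(x,A)|>7d$ for some $x\in S$.} Such an $x$ cannot be in $A$. Condition on the shuffle and on the faults among the elements of $A$. This fixes the sequence $A$ and reveals nothing about the other pairs. By Theorem~\ref{thm:locate}, the event has probability at most $3n^{-3}$.
\item[(c)] \emph{The conclusion of Theorem~\ref{thm:repair} fails for the set of elements of $S$ and $D=60d$.} This set is determined by the shuffle, so the event has probability $O(n^{-3})$.
\end{enumerate}
With probability $1-O(n^{-3}\log n)$, none of these events occurs in any of the $O(\log n)$ calls. We show by induction that every call then returns a sequence of maximum dislocation at most $d$. This is clear if $|S|\le d$. Otherwise $\disl(A)\le d$ by induction. If $\rank(y,S)-\rank(x,S)\ge60d$, then $\rank(y,A)-\rank(x,A)>15d$ because (a) does not occur, and so $\tau(y)>\tau(x)$ because (b) does not occur. Thus every inversion of $\widetilde S$ is shorter than $60d$, and $\disl(\widetilde S)\le60d$. Since (c) does not occur, the call returns a sequence with maximum dislocation at most $\beta\ln n\le d$ and total dislocation at most $\beta n$.
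\end{proof}

Together, the two lemmas give our main result.

\begin{theorem}\label{thm:main}
Fix a constant $p<\frac12$. There is a randomized algorithm that takes $n$ elements subject to persistent random comparison faults of probability at most $p$, in an order that may depend on the faults, and runs in $O(n\log n)$ worst-case time. With probability $1-O(n^{-3}\log n)$, its output has maximum dislocation $O(\log n)$ and total dislocation $O(n)$.
\end{theorem}

\section{Noisy Binary Search}\label{sec:search}

We now prove Theorem~\ref{thm:locate}. We cut $A$ into groups. All but two of them lie entirely on one side of $x$, and such a group behaves like a single element that can be compared with $x$ repeatedly. We run five searches on disjoint families of groups, so that three of the searches never meet an exceptional group, and we return the median answer.

\subsection{Algorithm description}

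Imagine $-\infty$ in all positions $i\le0$ of $A$ and $+\infty$ in all positions $i>|A|$, and let comparisons with these entries be correct. For $i\in\mathbb Z$, the \emph{group} $g_i$ consists of the entries in positions $(2d(i-1),2di]$. Let $k$ be an odd constant with $e^{-2\gamma^2k}\le\frac1{18}$, let $T=\lceil72\ln n\rceil$, and let $\alpha=37k$, so that $kT\le2d$. Let $N$ be the least power of two with $N\ge n$.

The searches walk on an infinite tree whose vertices are labeled by pairs of integers. The root has label $\langle0,N\rangle$. A vertex $\langle l,h\rangle$ with $h-l\ge2$ has the children $\langle l,\frac{l+h}2\rangle$ and $\langle\frac{l+h}2,h\rangle$. A vertex $\langle l,l+1\rangle$ has one child, with the same label.

Search $c\in\{0,\dots,4\}$ uses the groups $P_j=g_{5j-c}$. It starts at the root and makes $T$ steps. To \emph{test} $P_j$ in step $t$ means to compare $x$ with the entries number $(t-1)k+1,\dots,tk$ of $P_j$ and to take the majority. At a vertex $\langle l,h\rangle$, the search tests $P_l$ and $P_h$.
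\begin{itemize}
\item If they report $P_l<x<P_h$, it moves to a child. When there are two children, it tests $P_{(l+h)/2}$, and goes left if $x$ is reported smaller and right otherwise.
\item Otherwise it moves to the parent, or stays put if it is at the root.
\end{itemize}
If the final vertex has label $\langle l,h\rangle$, the search answers $2d(5l-c)$. \Locate returns the median of the five answers. Keeping the path from the root on a stack, each step takes constant time, so the running time is $O(\log n)$.

\subsection{Analysis}

\begin{lemma}\label{lem:walk}
Suppose that all entries of $P_j$ are smaller than $x$ for $j\le j^*$ and larger than $x$ for $j>j^*$. Then, with probability at least $1-n^{-4}$, the search ends at a vertex labeled $\langle j^*,j^*+1\rangle$.
\end{lemma}
\begin{proof}
The entries of $P_0$ are $-\infty$ and those of $P_N$ are $+\infty$, so $0\le j^*<N$. The vertices $\langle l,h\rangle$ with $l\le j^*<h$ therefore form an infinite path from the root. Let $v$ be its vertex at depth $T$. A step in which all tests are correct moves down the path if it starts on it, and moves up otherwise. In both cases the distance to $v$ drops by one. Any other step, which we call \emph{wrong}, increases this distance by at most one.

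A step makes at most three tests, using entries that no earlier step has used. By~\eqref{eq:majority}, it is wrong with probability at most $\frac16$, conditionally on the past. The number of wrong steps is thus dominated by a binomial variable with parameters $T$ and $\frac16$, and it exceeds $T/3$ with probability at most $e^{-T/18}\le n^{-4}$. If it does not, the final distance to $v$ is at most $T-\frac{2T}3+\frac T3=\frac{2T}3$. As $T/3\ge\log_2N$, every vertex this close to $v$ is labeled $\langle j^*,j^*+1\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locate}]
Let $r=\rank(x,A)-1$ and $i^*=\lfloor\frac{r-d}{2d}\rfloor$. Since $\disl(A)\le d$, the entries in positions up to $r-d$ are smaller than $x$, and those in positions beyond $r+d$ are larger. Hence $g_i$ lies entirely below $x$ for $i\le i^*$ and entirely above $x$ for $i\ge i^*+3$.

For three values of $c$ there is a $j^*$ with $5j^*-c\in\{i^*-2,i^*-1,i^*\}$, and Lemma~\ref{lem:walk} applies to these three searches. With probability at least $1-3n^{-4}$, all three answers lie in $(r-7d,r-d]$. Then so does the median of the five.
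\end{proof}

\section{Repair}\label{sec:repair}

It remains to prove Theorem~\ref{thm:repair}. To avoid special cases at the two ends of $S$, we place a \emph{dummy} element in every integer position outside $\{1,\dots,m\}$. The dummies increase from left to right. Those on the left are smaller than all real elements, and those on the right are larger. Dummies never move, and the algorithm itself answers comparisons involving them, correctly.

In the analysis we name the real elements $1,\dots,m$ in their true order, and we name the dummy in position $i$ by $i$. The current sequence is then a permutation of $\mathbb Z$ that fixes everything outside $\{1,\dots,m\}$.

\subsection{Algorithm description}

Fix a power of two $s$, depending only on $p$, with
\begin{equation}\label{eq:s}
\frac{512\ln(2s)}{s}\le\frac{\gamma^4}{32},
\end{equation}
and let $U$ be the least power of two with $U\ge\max\{D,s\}$. $\Repair(S,D)$ performs one round for each \emph{scale} $u=U,U/2,\dots,s$. The \emph{blocks} of scale $u$ are the intervals $(a,a+16u]$ in which $a$ is an odd multiple of $8u$. The \emph{endpoints} of such a block are $a$ and $a+16u$, and its \emph{quarter points} are $a+4u$ and $a+12u$. The quarter points of scale $u$ are the odd multiples of $4u$, so they are exactly the endpoints of scale $u/2$.

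In round $u$, the sequence $B$ of the $16u$ elements that currently occupy a block is processed as follows. Blocks without real elements do not change and can be skipped.

\begin{enumerate}
\item \textbf{Correct the comparisons.} Cut $B$ into \emph{cells} of $s$ consecutive elements. For each unordered pair $\{G,H\}$ of cells, with $G=H$ allowed, try all linear orders of $G\cup H$. Keep one that contradicts the fewest reported comparisons between an element of $G$ and an element of $H$, and use it to decide these pairs anew. Every pair in $B$ is decided exactly once. Write $y\lhd x$ if $y$ is decided to be the smaller element.
\item \textbf{Form reference sets.} Sort a copy of $B$ by $\score(x)=|\{y\in B:y\lhd x\}|$, and cut it into consecutive sets $R_1,\dots,R_{16}$ of $u$ elements each.
\item \textbf{Vote.} Say that $x$ \emph{beats} $R_i$ if $y\prec x$ for more than $u/2$ elements $y\in R_i$. Let $\vote(x)$ be the number of sets among $R_3,\dots,R_{14}$ that $x$ beats. Rearrange the real elements of $B$, within the positions they occupy, in non-decreasing order of $\vote$.
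\end{enumerate}

Steps 1 and 2 place most elements well, which is enough to obtain nearly correct reference sets. Step 3 uses these sets, and the original comparisons, to handle every single element.

\begin{lemma}\label{lem:repair-time}
$\Repair(S,D)$ takes $O(mD+D^2)$ time in the worst case.
\end{lemma}
\begin{proof}
Since $s$ is a constant, a block of scale $u$ takes $O(u^2)$ time. At most $\frac m{16u}+2$ blocks contain real elements, so round $u$ takes $O(mu+u^2)$ time. The scales decrease geometrically from $U=O(D)$.
\end{proof}

\subsection{Analysis of a single round}

To a block $(a,b]$ of scale $u$ we attach the following sets of \emph{elements}: its \emph{window} $W=(a-2u,b+2u]$, and the sets $J_i=(a+(i-1)u,a+iu]$ for $3\le i\le14$. They are intervals of the true order and do not depend on the execution.

\begin{definition}
The block is \emph{good} if both of the following hold, and \emph{bad} otherwise.
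\begin{enumerate}
\item[(G1)] For \emph{every} sequence $B$ of $16u$ distinct elements of $W$, Step 1 applied to $B$ decides at most $\gamma^2u^2/32$ pairs against the true order.
\item[(G2)] For every $3\le i\le14$ and $x\in W\setminus J_i$, fewer than $(1-\gamma)u/2$ of the pairs $\{x,y\}$ with $y\in J_i$ are faulty.
\end{enumerate}
\end{definition}

Whether a block is good depends only on the faults inside its window.

\begin{lemma}\label{lem:bad}
There are constants $C,\lambda>0$ such that a block of scale $u$ is bad with probability at most $Ce^{-\lambda u}$.
\end{lemma}
\begin{proof}
For (G1), fix $B$. A \emph{candidate} is a way of deciding all pairs in $B$ that results from choosing one linear order of $G\cup H$ for each pair of cells $\{G,H\}$. By~\eqref{eq:s}, the number of candidates is at most
\[
\big((2s)!\big)^{(16u/s)^2}\le e^{512u^2\ln(2s)/s}\le e^{\gamma^4u^2/32}.
\]
The true order is a candidate, and Step 1 returns a candidate that contradicts the fewest reported comparisons. A fixed candidate that differs from the true order on $k$ pairs can do as well as the true order only if at least half of these pairs are faulty. For $k>\gamma^2u^2/32$, this has probability at most $e^{-\gamma^4u^2/16}$ by~\eqref{eq:majority}. A union bound over the candidates and over the at most $(20u)^{16u}$ sequences $B$ shows that (G1) fails with probability at most $(20u)^{16u}e^{-\gamma^4u^2/32}=O(e^{-u})$.

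Condition (G2) concerns at most $240u$ counts, each with mean at most $(\frac12-\gamma)u$. By Hoeffding's inequality with deviation $\gamma u/2$, it fails with probability at most $240u\,e^{-\gamma^2u/2}$.
\end{proof}

The next two lemmas are deterministic. Call an integer $t$ \emph{$r$-clean} in the current sequence if every element $x\le t-r$ has position at most $t$, and every element $y>t+r$ has position greater than $t$. A block of scale $u$ is \emph{ready} if both of its endpoints are $2u$-clean at the start of round $u$.

\begin{lemma}\label{lem:round}
If a block $(a,b]$ of scale $u$ is ready and good, then its quarter points are $u$-clean at the end of round $u$.
\end{lemma}
\begin{proof}
As the block is ready, its content $B$ lies in $W$, all elements to its left are at most $a+2u$, and all elements to its right exceed $b-2u$. Thus, for $2\le i\le14$, the elements up to $a+iu$ consist of everything to the left of the block together with exactly $iu$ elements of $B$. Let $L_i$ be the set of these $iu$ smallest elements of $B$. Then $J_i=L_i\setminus L_{i-1}$ for $3\le i\le 14$.

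\smallskip\noindent\emph{The reference sets are nearly correct.}
Let $\delta(x)=|\score(x)+1-\rank(x,B)|$. A wrongly decided pair changes two scores by one, so (G1) gives $\sum_{x\in B}\delta(x)\le(\gamma u/4)^2$. For $2\le i\le 14$, let $L'_i=R_1\cup\dots\cup R_i$ and $f=|L_i\setminus L'_i|=|L'_i\setminus L_i|$. Match the elements $x\in L_i\setminus L'_i$ with the elements $y\in L'_i\setminus L_i$ in any way. A matched pair has $\score(y)\le\score(x)$, and therefore
\[
\delta(x)+\delta(y)\ge\rank(y,B)-\rank(x,B).
\]
The ranks of the $y$'s are $f$ distinct integers above $iu$, and those of the $x$'s are $f$ distinct integers at most $iu$. So the right-hand sides add up to at least $f^2$, and $f\le\gamma u/4$. Since $R_i\setminus J_i\subseteq(L'_i\setminus L_i)\cup(L_{i-1}\setminus L'_{i-1})$, we get $|R_i\setminus J_i|\le\gamma u/2$ for $3\le i\le14$.

\smallskip\noindent\emph{The votes are correct.}
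Let $3\le i\le14$ and $x\in B\setminus J_i$. By the last bound and (G2), fewer than $\gamma u/2+(1-\gamma)u/2=u/2$ elements of $R_i$ lie outside $J_i$ or form a faulty pair with $x$. Hence $x$ beats $R_i$ if $x$ is above $J_i$, and does not beat $R_i$ if $x$ is below $J_i$. We deduce that, for $4\le j\le14$,
\begin{equation}\label{eq:sep}
\text{after the round, every $x\le a+(j-1)u$ precedes every $y>a+ju$.}
\end{equation}
Indeed, if $x$ and $y$ are real elements of $B$, then $\vote(x)\le j-3$ and $\vote(y)\ge j-2$. If one of them is a dummy, they are in the correct order at all times. If one of them is outside $B$, it suffices to note that $x$ is not to the right of the block and $y$ is not to its left.

Now let $t=a+ju$ with $j\in\{4,12\}$. By~\eqref{eq:sep} for $j$, an element $x\le t-u$ precedes all elements greater than $t$, so its position is at most $t$. By~\eqref{eq:sep} for $j+1$, an element $y>t+u$ follows all elements up to $t$, so its position exceeds $t$.
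\end{proof}

\subsection{Analysis of the maximum and total dislocation}

\begin{lemma}\label{lem:blame}
Suppose that $\disl(S)\le D$, and let $x<y$ be an inversion of the output with $y-x\ge36s$. Then there is a bad block, of some scale $w$, such that $y-x<36w$ and both $x$ and $y$ are within $68w$ of its left endpoint.
\end{lemma}
\begin{proof}
Let $u$ be the largest scale with $36u\le y-x$. Endpoints of scale $u$ are $16u$ apart, so some block $(a,b]$ of scale $u$ satisfies $x\le a-2u$ and $b+2u<y$.

We claim that this block is not ready. If it were, then before and after round $u$ the position of $x$ would be at most $a$, and that of $y$ would exceed $b$. No round moves an element across an endpoint of its own scale, and $a+4u$, $a+4u+2u$, \dots\ are endpoints of scales $u/2$, $u/4$, \dots. So the position of $x$ would remain below $a+8u$. Symmetrically, that of $y$ would remain above $b-8u=a+8u$. Then $x$ and $y$ would not be inverted, which proves the claim.

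All blocks of scale $U$ are ready, because $\disl(S)\le U$. Hence $u<U$, and so $y-x<72u$.

A block of scale $v<U$ that is not ready has an endpoint that is not $2v$-clean at the end of round $2v$. This endpoint is a quarter point of an overlapping block of scale $2v$, which by Lemma~\ref{lem:round} is bad or not ready. Start from $(a,b]$ and repeat this step until a bad block appears. This happens at scale $U$ at the latest, say at scale $w\ge2u$. The blocks visited form an overlapping chain of total length less than $32w$. The first of them lies between $x$ and $y$, and $y-x<72u\le36w$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:repair}]
Lemma~\ref{lem:repair-time} gives the running time. Let $N_u$ be the number of bad blocks of scale $u$; it does not depend on the ordering $S$. A block whose window contains only dummies is good, and each element lies in at most two windows of a given scale. So at most $2n$ blocks of each scale can be bad, and $\E N_u\le2Cne^{-\lambda u}$ by Lemma~\ref{lem:bad}.

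Let $u^*=\frac4\lambda\ln n$. The probability that some block of scale greater than $u^*$ is bad is at most $\sum_{u>u^*}2Cne^{-\lambda u}=O(n^{-3})$. For a scale $u\le u^*$, assign the blocks alternately to two families. The windows within a family are disjoint, so its blocks are bad independently. Applying Hoeffding's inequality to each family gives $N_u\le\E N_u+2n^{2/3}$, except with probability $2e^{-n^{1/3}}$. Thus, with probability $1-O(n^{-3})$,
\[
N_u=0\ \text{ for all scales }u>u^*,\qquad N_u\le2Cne^{-\lambda u}+2n^{2/3}\ \text{ for all scales }u\le u^*.
\]

Assume that this holds, and let $S$ be any ordering with $\disl(S)\le D$. By Lemma~\ref{lem:blame}, every inversion of the output is shorter than $36\max\{s,u^*\}$, so the maximum dislocation is $O(\log n)$. There are at most $36sn$ inversions shorter than $36s$. Lemma~\ref{lem:blame} assigns each of the others to a bad block, and a block of scale $u$ receives at most $(137u)^2$ of them. The number of inversions is therefore at most
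\[
36sn+\sum_{\text{scales }u\le u^*}(137u)^2\big(2Cne^{-\lambda u}+2n^{2/3}\big)=O(n)+O(n^{2/3}\log^2n)=O(n),
\]
and the total dislocation is at most twice this number. The constants in both bounds depend on $p$ but not on $D$, which gives the required $\beta$.
\end{proof}

\end{document}
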